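# Sharper counts for products of consecutive integers with unusual anatomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve all three main estimates in Tao's paper on products of consecutive integers. For bad intervals, the relative error $(\log x)^{-1+o(1)}$ becomes $\exp(-0.388\sqrt{\log x\log\log x})$. For very bad intervals, the exponent $2/5$ becomes $3/16$. The same argument lowers Reuss's exponent $29/100$ for consecutive powerful numbers to $3/16$. For the equation $a_1!a_2!a_3!=m^2$, we reduce Yudin's recent error term $x^{2/5+o(1)}$ to $x^{o(1)}$.

## 1. Introduction

Let $P^+(n)$ be the largest prime factor of $n$, and $\operatorname{sf}(n)$ its squarefree part. An interval $\{N+1,\dots,N+H\}$ with product $\Pi$ is called

- *bad* if $P^+(\Pi)^2\mid \Pi$ and $\Pi>1$;
- *very bad* if $\Pi$ is powerful;
- *of type $F_3$* if $\operatorname{sf}(\Pi)=\operatorname{sf}(a!)$ for some $1\le a<N$, that is, if $a!\,N!\,(N+H)!$ is a square.

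Let $\mathcal B$ and $\mathcal{VB}$ be the unions of the bad and of the very bad intervals. Let $\mathcal F_3$ be the set of right endpoints of type $F_3$ intervals. A superscript $1$ denotes the subset arising from $H=1$. We write $\mathcal A(x)=\#(\mathcal A\cap[1,x])$, use $\log_j$ for the iterated logarithm, and put
$$z=\exp\sqrt{\tfrac12\log x\log_2x}.$$
It is known (see [T]) that
$$\mathcal B^1(x)=xz^{-2+o(1)},\qquad \mathcal{VB}^1(x)\sim\frac{\zeta(3/2)}{\zeta(3)}\sqrt x,\qquad \mathcal F_3^1(x)\sim c_3\sqrt x.$$
Here $c_3=3.7097\ldots$ is the sum of $s^{-1/2}$ over the distinct values $s$ of $\operatorname{sf}(a!)$.

### Previous results

Erdős and Graham [EG1, EG2] conjectured that in each case the intervals with $H\ge2$ contribute negligibly. Tao [T] proved
$$(\mathcal B\setminus\mathcal B^1)(x)\le \frac{\mathcal B^1(x)}{(\log x)^{1-o(1)}},\qquad (\mathcal{VB}\setminus\mathcal{VB}^1)(x)\le x^{2/5+o(1)},\qquad (\mathcal F_3\setminus\mathcal F_3^1)(x)\le x^{1/2+o(1)}.$$
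Yudin [Y] improved the last exponent to $2/5$, which settled the third conjecture. Very bad intervals of length two are pairs of consecutive powerful numbers, and Reuss [R] showed that there are $O(x^{29/100+\varepsilon})$ such pairs up to $x$. To my knowledge these are the best previous bounds.

### New results

**Theorem 1.** As $x\to\infty$,
$$(\mathcal B\setminus\mathcal B^1)(x)\le x\,z^{-\sqrt{13/2}+o(1)}.$$
In particular, $\mathcal B(x)=\mathcal B^1(x)\big(1+O(e^{-0.388\sqrt{\log x\log_2x}})\big)$.

**Theorem 2.** The number of triples $1\le a_1<a_2<a_3\le x$ with $a_3-a_2\ge2$ and $a_1!a_2!a_3!$ a square is at most
$$\exp\Big((1+o(1))\frac{\log x\log_3x}{\log_2x}\Big)=x^{o(1)}.$$
The same bound therefore holds for $(\mathcal F_3\setminus\mathcal F_3^1)(x)$. For every $\varepsilon>0$ we have $\mathcal F_3(x)=c_3\sqrt x+O_\varepsilon(x^\varepsilon)$. Without the condition $a_3-a_2\ge2$, the number of triples is
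$$c_3^*\sqrt x+O_\varepsilon(x^\varepsilon),\qquad c_3^*=\sum_{a\ge1}\operatorname{sf}(a!)^{-1/2}.$$

The constant $c_3^*$ exceeds the constant $c_3$ suggested for this count in [T], since for example $\operatorname{sf}(3!)=\operatorname{sf}(4!)$.

**Theorem 3.** Uniformly in positive integers $a,b,h$,
$$\#\{(m,n):\ m,n\text{ powerful},\ am-bn=h,\ am\le x\}\ll_\varepsilon h\,x^{3/16+\varepsilon}.$$
In particular, there are $O_\varepsilon(x^{3/16+\varepsilon})$ pairs of consecutive powerful numbers up to $x$. Moreover,
$$(\mathcal{VB}\setminus\mathcal{VB}^1)(x)\le x^{3/16+o(1)}.$$

Theorem 1 comes from a short reduction to a deep estimate of Pascadi on pairs of smooth numbers. The reduction needs no zero-density estimate for primes in short intervals. Theorem 2 rests on an elementary sumset argument (Lemma 3.1), which replaces the sieves of [T] and [Y]. Theorem 3 starts from the approximate determinant method of Heath-Brown [HB] and Reuss [R]. Its new step shows that only boundedly many auxiliary curves can carry many solutions above any one interval.

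We do not expect the exponents in Theorems 1 and 3 to be sharp.

## 2. Bad intervals

Let $\Psi(X,y)$ count the $y$-smooth integers up to $X$, and let $\rho$ be Dickman's function. We use three known results.

**Smooth numbers** [HT]. If $X=x^{1+o(1)}$, $y=z^\alpha$ with $1/3\le\alpha\le3$, and $u=\log X/\log y$, then
$$\Psi(X,y)=Xz^{-1/\alpha+o(1)},\qquad \rho(u)=z^{-1/\alpha+o(1)}.\tag{2.1}$$

**Pairs of smooth numbers** (Pascadi [P, Corollary 7.2]). For each $\varepsilon>0$ there are $C,\delta>0$ such that, for $(\log X)^C\le y\le X^{1/C}$ and integers $2\le c\le X^\delta$,
$$\#\{m\le X:\ P^+(m)\le y,\ P^+(cm\pm1)\le y\}\ll_\varepsilon\Psi(X,y)\,\rho\Big(\frac{\log X}{\log y}\Big)^{5/8-\varepsilon}.\tag{2.2}$$
With $3/5$ in place of $5/8$ this is due to de la Bretèche and Drappeau [BD, Théorème 4.1]. They applied it to the related problem of consecutive elements of $\mathcal B^1$.

**The large sieve** [IK, Theorem 7.14]. Suppose a set of integers in $[0,2x]$ avoids $K$ residue classes modulo each prime in a set $\mathcal Q$. Then its size is
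$$\ll (x+Q^2)\Big(\sum_{q\le Q}\prod_{p\mid q}\frac K{p-K}\Big)^{-1},$$
where $q$ runs over squarefree products of primes of $\mathcal Q$.

### Proof of Theorem 1

Put $L=\log x$. Consider a bad interval with $H\ge2$ that meets $[1,x]$, and let $p$ be the largest prime factor of its product. We have $H\le N$: otherwise, by Bertrand's postulate, the largest prime up to $N+H$ would divide the product exactly once. So the interval lies in $[1,2x]$.

The Sylvester–Schur theorem gives $p>H$. Hence one element of the interval has the form $p^2m$, and $H<\sqrt{2x}$. We group the intervals according to $2K\le H<4K$, where $K\le\sqrt x$ is a power of two. There are $O(L)$ groups.

*Long intervals: $K\ge L^{30}$.* Put $Y=Kz^3$. The intervals with $p>Y$ cover
$$\ll K\sum_{p>Y}x/p^2\ll xz^{-3}$$
integers.

The union of the other intervals in the group consists of runs of at least $2K$ consecutive $Y$-smooth numbers. Its size is therefore at most $2|\mathcal E|$, where $\mathcal E$ is the set of $0\le n\le2x$ such that $n+1,\dots,n+K$ are all $Y$-smooth.

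The set $\mathcal E$ avoids $K$ classes modulo each prime in $(Y,2Y]$. There are at least $Y/(2\log Y)$ such primes. Apply the large sieve with products of $k$ of them, where $1\le k\le L$. Using $\binom Mk\ge(M/k)^k$, we obtain
$$|\mathcal E|\ll\big(x+(2Y)^{2k}\big)\Big(\frac{4k\log Y}{K}\Big)^k.$$
If $K\ge z^3$, take $k=1$ to get
$$|\mathcal E|\ll xLz^{-3}+\sqrt x\,z^6L\ll xLz^{-3}.$$
If $K<z^3$, take $k=\lfloor L/(14\log z)\rfloor$. Then $(2Y)^{2k}\le x$ and $4k\log Y\le2L$. Since $L\log L=2\log^2z$,
$$|\mathcal E|\ll xL^{-28k}\le xL^{28}z^{-4}.$$
Thus the long intervals cover at most $xz^{-3+o(1)}$ integers.

*Short intervals: $K<L^{30}$.* Each such interval contains $p^2m$ and one of its neighbours. These intervals therefore cover $\ll L^{30}\sum_pR(p)$ integers, where $R(p)$ counts the $m\le2x/p^2$ for which $m$ and at least one of $p^2m\pm1$ are $p$-smooth.

The primes $p>z^3$ contribute $O(xz^{-3})$ to $\sum_p R(p)$. Since $p^2m$ determines $p$, the primes $p<z^{1/3}$ contribute at most $\Psi(2x,z^{1/3})=xz^{-3+o(1)}$.

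For $p=z^\alpha$ with $1/3\le\alpha\le3$, apply (2.1) and (2.2) with $X=2x/p^2$, $y=p$ and $c=p^2$. This gives
$$R(p)\le\frac xp\,z^{-\alpha-(13/8-\varepsilon)/\alpha+o(1)}\le\frac xp\,z^{-2\sqrt{13/8-\varepsilon}+o(1)}.$$
Sum over $p$ and let $\varepsilon\to0$. As $2\sqrt{13/8}=\sqrt{13/2}<3$, the first assertion follows. The second follows from $(\sqrt{13/2}-2)/\sqrt2>0.388$. ∎

## 3. Products of three factorials

### 3.1. A sumset lemma

**Lemma 3.1.** Let $1\le H\le x$, $\lambda\ge2$ and $t\ge1$, with $H,\lambda,t$ integers. Let $\mathcal P$ be a finite set of primes, all larger than $\lambda^tH$, such that
$$\sum_{p\in\mathcal P}\log p>\Big(\frac{2H}{\lambda-1}+1\Big)\log 2x.\tag{3.1}$$
Then there are at most $H\lambda x^{1/t}$ integers $N\in[1,x]$ for which every $p\in\mathcal P$ divides $(N+1)\cdots(N+H)$.

*Proof.* Let $\mathcal N$ be the set of such $N$ in one residue class modulo $H$. We claim that the map
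$$(N_0,\dots,N_{t-1})\longmapsto\sum_{i<t}\lambda^iN_i$$
is injective on $\mathcal N^t$. This gives $|\mathcal N|^t\le\lambda^tx$, and the lemma follows.

For $N\in\mathcal N$ and $p\in\mathcal P$, let $r_p(N)\in[1,H]$ satisfy $p\mid N+r_p(N)$. Suppose that distinct tuples $(N_i)$ and $(N_i')$ have the same image, and let $j$ be the largest index with $N_j\ne N_j'$.

For each $p\in\mathcal P$, the integer
$$\sum_{i\le j}\lambda^i\big(r_p(N_i)-r_p(N_i')\big)$$
is divisible by $p$ and has absolute value less than $\lambda^tH<p$. It is therefore zero. Comparing its last term with the others gives
$$|r_p(N_j)-r_p(N_j')|<\frac H{\lambda-1}.$$
Consequently every $p\in\mathcal P$ divides
$$\prod_{|l|<H/(\lambda-1)}(N_j-N_j'+l).$$
Each factor is nonzero, because $|N_j-N_j'|\ge H$, and has absolute value at most $2x$. This contradicts (3.1). ∎

We also need a standard bound for Pell equations; compare [T, Lemma 2.10].

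**Lemma 3.2.** Let $Z$ be large, and let $D,c$ be integers with $0<|D|,|c|\le Z$. Then $y_1^2-Dy_2^2=c$ has at most $Z^{O(1/\log_2Z)}$ integer solutions with $|y_1|,|y_2|\le Z$.

*Proof.* If $D$ is a square, factor the left side and use the divisor bound.

Otherwise $y_1+y_2\sqrt D$ generates an ideal of norm $|c|$ in the ring of integers of $\mathbb Q(\sqrt D)$. The number of such ideals is at most the number of divisors of $|c|$. The generator has absolute value between $Z^{-2}$ and $Z^2$. Each ideal has $O(\log Z)$ such generators, since there are at most six roots of unity and every real quadratic unit exceeding $1$ is at least $(1+\sqrt5)/2$. The divisor bound finishes the proof. ∎

### 3.2. Proof of Theorem 2

Write the triple as $(a,N,N+H)$, with $H\ge2$. We use the following facts from [T, Lemmas 4.1–4.3].

- We have $H<N$, $a\ll H\log N$, and $H\le\exp((\log N)^{2/3+o(1)})$.
- Put $P=\max(a,H)$. The interval $\{N+1,\dots,N+H\}$ contains distinct elements $b_1n_1^2$ and $b_2n_2^2$, where $b_1,b_2$ are $P$-smooth and $b_1,b_2\ll e^{O(P/H)}H^{O(1)}$.

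We may take $b_1,b_2$ squarefree. By the first fact there are $O(\exp((\log x)^{3/4}))$ choices of $(a,H)$. This factor is negligible, so we fix $a$ and $H$ and count $N$.

*Case 1: $a\le\max(H\log x/\log_2x,\ 10\log x)$.* We claim that there are at most $x^{O(1/\log_2x)}$ choices of $(b_1,b_2)$. If $a\le H\log x/\log_2x$, this follows from the size bound. Otherwise $P=a\le10\log x$, and there are at most $4^{\pi(10\log x)}$ choices.

For each choice, and each $h$ with $0<|h|<H$, the equation $b_2n_2^2-b_1n_1^2=h$ gives
$$(b_2n_2)^2-b_1b_2n_1^2=b_2h.$$
By Lemma 3.2 with $Z=x^2$, this has at most $x^{O(1/\log_2x)}$ relevant solutions. Each leaves at most $H$ choices of $N$. So there are at most $x^{O(1/\log_2x)}$ values of $N$.

*Case 2: $a>\max(H\log x/\log_2x,\ 10\log x)$.* Let $\mathcal P$ be the set of primes in $(a/2,a]$. Each of them divides $a!$ exactly once, and hence divides $(N+1)\cdots(N+H)$.

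Take $\lambda=\lceil20\log_2x\rceil+1$. For large $x$, the prime number theorem gives
$$\Big(\frac{2H}{\lambda-1}+1\Big)\log2x\le\frac a5\cdot\frac{\log 2x}{\log x}<\frac a3\le\sum_{p\in\mathcal P}\log p.$$
Let $t$ be the largest integer with $\lambda^t\le\log x/(2\log_2x)$. Then $\lambda^tH<a/2$ and $t\sim\log_2x/\log_3x$. By Lemma 3.1, the number of $N$ is at most
$$H\lambda x^{1/t}=x^{(1+o(1))\log_3x/\log_2x}.$$
This proves the first assertion.

*The main terms.* Triples with $H=1$ correspond to pairs $(a,k)$ of positive integers with $a+1<\operatorname{sf}(a!)k^2\le x$. The primes in $(a/2,a]$ show that $\operatorname{sf}(a!)\gg e^{a/3}$. So each $a\le4\log x$ contributes $\sqrt{x/\operatorname{sf}(a!)}+O(1)$ pairs, and larger $a$ contribute none. The total is $c_3^*\sqrt x+O(\log x)$.

Keeping only the least $a$ for each value of $\operatorname{sf}(a!)$ gives $\mathcal F_3^1(x)=c_3\sqrt x+O(\log x)$. ∎

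## 4. Powerful numbers

Throughout this section $\nu=3/16$ and $0<\varepsilon<10^{-3}$. Implied constants may depend on $\varepsilon$.

### 4.1. Tools

Besides Bézout's theorem, we use the following results.

**Yomdin–Gromov parametrization** ([G]; see also [PW, §5]). Let $F$ be a nonzero real polynomial in two variables, and let $r\ge1$. Its zero set in $[-1,1]^2$ is covered by the images of $O_{r,\deg F}(1)$ maps $(0,1)\to[-1,1]^2$ of class $C^r$, whose derivatives up to order $r$ are bounded by $1$.

**Mason–Stothers** [St]. Suppose three nonzero, pairwise coprime complex binary forms of degree $n\ge1$ sum to zero. Then their product has at least $n+2$ distinct zeros in $\mathbb P^1$.

**Bombieri–Schmidt** [BS]. Let $G$ be an irreducible integral binary form of degree $r\ge3$, and let $c$ be a nonzero integer with $j$ distinct prime factors. Then $G=c$ has $O(r^{1+j})$ solutions in coprime integers.

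The last result has the following standard consequence.

**Lemma 4.1.** Let $G$ be an integral binary form of bounded degree that is not a constant times a power of a linear form, and let $c\neq0$. Suppose that $c$ and the coefficients of $G$ have size at most $X^{O(1)}$. Then $G=c$ has at most $X^{o(1)}$ coprime solutions of size at most $X^{O(1)}$.

*Proof.* Suppose first that $G$ has non-proportional irreducible factors $G_1,G_2$ over $\mathbb Z$ of positive degree. Their values divide $c$. Each pair of values fixes the nonconstant function $G_1^{\deg G_2}/G_2^{\deg G_1}$ on $\mathbb P^1$, and so leaves $O(1)$ solutions.

Otherwise $G$ is a constant times a power of an irreducible form $G_1$, and the value of $|G_1|$ is determined. If $\deg G_1\ge3$, use Bombieri–Schmidt. If $\deg G_1=2$, complete the square and use Lemma 3.2. ∎

### 4.2. Reduction to rational points in a strip

Write $m=e^2v^3$ and $n=d^2u^3$. We may assume $h\le x$. Since $\gcd(d,e)^2\gcd(u,v)^3$ divides $h$, we can remove these common factors. This costs a factor $x^{o(1)}$ and replaces $h$ by a divisor.

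At most $hx^{o(1)}$ quadruples have $bd^2u^3<h$. We cover the remaining range of $bd^2u^3$ by $O(h\log 2x)$ intervals $[X,X(1+1/h))$ with $X\ge h$, and split each variable dyadically. The first assertion of Theorem 3 thus reduces to the following.

**Proposition 4.2.** Let $X\ge h$, and let $D,E,U,V$ be powers of two. Let $\mathcal S$ be the set of solutions of
$$ae^2v^3-bd^2u^3=h,\qquad \gcd(d,e)=\gcd(u,v)=1,\qquad X\le bd^2u^3<X(1+1/h)$$
with $d/D,\ e/E,\ u/U,\ v/V\in[1,2)$. Then $|\mathcal S|\ll X^{\nu+5\varepsilon}$.

We may assume that $X$ is large and $\mathcal S$ is nonempty. Put
$$s=\frac{d/D}{e/E},\qquad t=\frac{v/V}{u/U},\qquad w=\sqrt t\in[\tfrac12,\tfrac32).$$
By coprimality, the rational point $(s,t)$ determines the solution, and we identify the two. Since $ae^2v^3/(bd^2u^3)=1+h/X+O(1/X)$, there are a number $\kappa\asymp1$ and an absolute constant $C_0$ with
$$|s-\kappa w^3|\le C_0/X\qquad\text{on }\mathcal S.\tag{4.1}$$

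We have $(DE)^2(UV)^3\le6X^2$. So we can define $\sigma,\tau$ with
$$UV=X^\tau,\qquad 2\sigma+3\tau=2,\qquad DE\ll X^\sigma.$$

A *curve* will mean an irreducible nonconstant polynomial $F\in\mathbb Z[s,t]$, taken up to sign, of degree at most $C_1$ and with coefficients of size at most $X^{C_1}$. The constant $C_1=C_1(\varepsilon)$ is fixed in §4.4. The *bidegree* of $F$ is $(k,l)=(\deg_sF,\deg_tF)$.

**Lemma 4.3.** A curve with $\min(k,l)\le1$ contains $O(X^\varepsilon)$ points of $\mathcal S$.

*Proof.* An irreducible polynomial in one variable with a rational root is linear. So we may assume that $k=1$ or $l=1$.

Name the pairs $(e,d)$ and $(v,u)$ as $(\alpha_0,\alpha_1)$ and $\beta=(\beta_0,\beta_1)$, in an order for which the curve is linear in the first pair. The two equations become
$$a\alpha_0^p\beta_0^q-b\alpha_1^p\beta_1^q=h,\qquad \alpha_1F_0(\beta)=\alpha_0F_1(\beta).$$
Here $\{p,q\}=\{2,3\}$, and $F_0,F_1$ are coprime integral forms of a common degree $r$, with coefficients of size at most $X^{O(1)}$. Both are nonzero if there is a solution.

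If $r=0$, then $(\alpha_0,\alpha_1)$ is fixed and Lemma 4.1 applies.

If $r\ge1$, then $(F_0(\beta),F_1(\beta))=\gamma\,(\alpha_0,\alpha_1)$, where $\gamma$ divides the nonzero resultant of $F_0$ and $F_1$. There are $X^{o(1)}$ choices of $\gamma$, and
$$G(\beta):=aF_0(\beta)^p\beta_0^q-bF_1(\beta)^p\beta_1^q=h\gamma^p.$$
By Lemma 4.1, it remains to show that $G$, which has degree $pr+q$, is not a nonzero multiple of a power of a linear form.

Suppose the two terms of $G$ share a linear factor. That factor is $\beta_0$ or $\beta_1$. Its multiplicity is $q$ in one term and a multiple of $p$ in the other. These multiplicities differ, so its multiplicity in $G$ lies in $[1,q]$, and $G$ is not such a power.

If the two terms are coprime and $G$ is such a power, Mason–Stothers gives $pr+q+2\le2(r+1)+1$. This is false. ∎

If $\min(\sigma,\tau)\le\nu$, then $\mathcal S$ lies on $O(X^\nu)$ lines $s=\text{const}$ or $t=\text{const}$, and Lemma 4.3 proves the proposition. So we assume that $\nu<\sigma,\tau<1$. From $2\sigma+3\tau=2$ we get $\sigma\tau\le1/6$, that is,
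$$\tfrac98\sigma\tau\le\nu.\tag{4.2}$$

### 4.3. A determinant through several curves

For positive integers $A,B$, put $n=AB$. Let $\mathcal V$ be the $\mathbb Q$-span of the monomials $s^it^j$ with $0\le i<A$ and $0\le j<B$.

For $0\le\mu\le1/5$, let $\Sigma_n(\mu)$ be the least possible sum of $i\mu+j$ over $n$ distinct pairs $(i,j)$ of nonnegative integers. Define
$$\Phi=\Phi(A,B,\mu)=\frac n2\big((A-1)\sigma+(B-1)\tau\big)-\Sigma_n(\mu).$$

We have
$$\Sigma_n(\mu)\ge\tfrac23\sqrt{2\mu}\,n^{3/2}-n.\tag{4.3}$$
Indeed, for $\mu>0$, integrate $y_1+y_2$ over the $n$ rectangles $[i\mu,(i+1)\mu)\times[j,j+1)$ belonging to a minimizing set of pairs. The integral is at most $\mu(\Sigma_n(\mu)+n)$. Among subsets of the positive quadrant of area $n\mu$, it is smallest for the triangle $y_1+y_2\le\sqrt{2n\mu}$, where it equals $(2n\mu)^{3/2}/3$.

For an interval $I\subset[\frac12,\frac32]$, let $\mathcal S(I)$ be the set of solutions with $w\in I$. Part (i) of the next lemma is the Heath-Brown–Reuss construction. Part (ii) combines it with the method of Bombieri and Pila [BP], applied to several curves at once.

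**Lemma 4.4.** Let $A,B=O(1)$ and $|I|=X^{-\mu}$, with $0\le\mu\le1/5$.

(i) If $\Phi\le-1$, then some nonzero polynomial in $\mathcal V$, with integer coefficients of size at most $X^{O_{A,B}(1)}$, vanishes on $\mathcal S(I)$.

(ii) Let $\lambda\ge0$ and $g=O(1)$. Let $F_1,\dots,F_g$ be distinct curves, each containing at least $X^{\lambda+\varepsilon}$ points of $\mathcal S(I)$. Let $r_i$ be the dimension of the space of multiples of $F_1\cdots F_i$ in $\mathcal V$, with $r_0=n$, and put $m_i=r_{i-1}-r_i$. If $r_g=0$, then
$$\lambda\sum_{i=1}^g\binom{m_i}2\le\Phi+O\Big(\frac1{\log X}\Big).\tag{4.4}$$

*Proof.* For $n$ points of $\mathcal S(I)$, let $\Delta$ be the determinant of the monomials $s^it^j$ of $\mathcal V$ at these points. Rescaling rows and columns turns its entries into the integers $d^ie^{A-1-i}v^ju^{B-1-j}$. Hence $\Delta\ne0$ implies
$$|\Delta|\gg(DE)^{-n(A-1)/2}(UV)^{-n(B-1)/2}.$$

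Let $w_I$ be the left endpoint of $I$. By (4.1), we can introduce coordinates $(\xi,\eta)\in[-1,1]^2$ through
$$w=w_I+X^{-\mu}\xi,\qquad t=w^2,\qquad s=\kappa w^3+C_0X^{-1}\eta.$$
Each monomial of $\mathcal V$ is a polynomial in $X^{-\mu}\xi$ and $X^{-1}\eta$, of bounded degree and with bounded coefficients. The Cauchy–Binet formula therefore gives $|\Delta|\ll X^{-\Sigma_n(\mu)}\max|\Delta'|$. Here $\Delta'$ runs over the determinants of $n$ monomials in $\xi,\eta$ of bounded degree, evaluated at the same points. Thus
$$\Delta\ne0\quad\Longrightarrow\quad1\ll X^\Phi\max|\Delta'|.\tag{4.5}$$

For (i), we have $\Delta'\ll1$, so every $\Delta$ vanishes. The evaluation matrix of $\mathcal V$ on $\mathcal S(I)$ therefore has rank less than $n$. Cramer's rule gives a kernel vector of the stated size.

For (ii), note that $F_i$ is a nonzero polynomial of bounded degree in $\xi,\eta$. Parametrize its zero set by Yomdin–Gromov with $r=n$, and cut each parameter interval into $\lceil X^\lambda\rceil$ equal pieces. By pigeonholing, there is a set $Y_i$ of $\gg X^\varepsilon$ points of $\mathcal S(I)$ on $F_i$ that all come from one piece.

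By Bézout's theorem, an element of $\mathcal V$ vanishes on $Y_i$ if and only if it is divisible by $F_i$. The evaluation functionals at $Y_1\cup\dots\cup Y_i$ thus span a space of dimension $n-r_i$. Extending a basis step by step, we can choose $m_i$ points from each $Y_i$ so that $\Delta\ne0$.

In any $\Delta'$, the $m_i$ rows coming from $Y_i$ are values of one vector-valued function with bounded $C^n$ norm, at parameters within $X^{-\lambda}$ of each other. Replace these rows by their successive divided differences, which are bounded. This extracts a Vandermonde factor of size at most $X^{-\lambda\binom{m_i}2}$. Doing so for every $i$ gives $\Delta'\ll X^{-\lambda\sum\binom{m_i}2}$. Now (4.5) yields (4.4). ∎

**Lemma 4.5.** There is an integer $A_0=A_0(\varepsilon)$ with the following property. For all $A\ge A_0$ and $0\le\mu\le1/5$, there is $B=O_{A,\varepsilon}(1)$ such that
$$\Phi+n\le\frac{nB}2\Big(\tau\Big(1-\frac\mu\nu\Big)+2\varepsilon^2\Big).$$
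The same holds with $(A,\sigma)$ and $(B,\tau)$ interchanged.

*Proof.* Put $\omega=\sqrt{A/B}$ and $\omega_0=2\sqrt{2\mu}/(3\sigma)\in[0,3]$. By (4.3),
$$\Phi+n\le\frac{nB}2\Big(\tau-\frac{8\mu}{9\sigma}+\sigma(\omega-\omega_0)^2+\frac4B\Big).$$
Take $B=\lceil A/(\omega_0+\varepsilon)^2\rceil$. If $A$ is large in terms of $\varepsilon$, then $|\omega-\omega_0|\le\varepsilon$ and $4/B\le\varepsilon^2$. Finally, $8/(9\sigma)\ge\tau/\nu$ by (4.2). The argument is symmetric in $(A,\sigma)$ and $(B,\tau)$. ∎

### 4.4. Few curves are rich

Consider the dyadic subintervals of $[\frac12,\frac32)$ down to a length $X^{-\mu_1}$, where $\nu+\varepsilon\le\mu_1\le\nu+2\varepsilon$. Call the shortest ones *leaves*.

For $\mu=\mu_1$ and $A=A_0$, Lemma 4.5 gives $\Phi\le-n$. Factoring the polynomial from Lemma 4.4(i), we find:

> For each leaf $I$, the set $\mathcal S(I)$ is covered by $O(1)$ curves.

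Here we use the standard fact that the integer factors of a polynomial of bounded degree and height at most $X^{O(1)}$ again have height at most $X^{O(1)}$. We fix $C_1$ large enough to include these curves and the lines used after Lemma 4.3. Neither Lemma 4.4(i) nor Lemma 4.5 depends on $C_1$.

Put $T=X^{\nu+4\varepsilon}$. Call a curve *rich in* a dyadic interval $I$ if it contains at least $T|I|$ points of $\mathcal S(I)$. If $|I|=X^{-\mu}$, then $T|I|=X^{\lambda+\varepsilon}$, where
$$\lambda=\nu+3\varepsilon-\mu\ge\max(\nu-\mu,0)+\varepsilon.\tag{4.6}$$
A rich curve thus contains at least $X^{2\varepsilon}$ solutions. By Lemma 4.3, it has $k,l\ge2$.

**Lemma 4.6.** For each bidegree $(k,l)$ with $k,l\ge2$, there is a dyadic length $\ell_0\in(X^{-\mu_1},1]$ such that:

(a) no curve of this bidegree is rich in a dyadic interval of length $\ell_0$;

(b) only $O(1)$ curves of this bidegree are rich in any given dyadic interval $I$ with $X^{-\mu_1}\le|I|\le\ell_0$.

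*Proof.* **Case 1: $\tau\le k\nu$.** Take $\ell_0=1$.

Suppose (a) fails. Apply (4.4) with $\mu=0$, $g=1$, $A=k$ and $B=\lceil1/\varepsilon\rceil$. Then $r_1=0$ and $m_1=kB$, so
$$(\nu+3\varepsilon)(kB-1)\le(k-1)\sigma+(B-1)\tau+o(1)\le k+kB\nu.$$
This is false, because $3\varepsilon kB\ge3k$.

For (b), suppose that $g=A_0$ such curves are rich in $I$. Take $A=gk$, and take $B$ from Lemma 4.5. The product of the curves has degree $A$ in $s$, so $r_g=0$. By Cauchy–Schwarz,
$$\sum_i\binom{m_i}2\ge\frac{n^2}{2g}-\frac n2=\frac{nBk}2-\frac n2.$$
Since $\lambda<1$, (4.4) gives $\lambda nBk/2\le\Phi+n$. Hence
$$k\lambda\le\tau(1-\mu/\nu)+2\varepsilon^2\le k\max(\nu-\mu,0)+2\varepsilon^2.$$
This contradicts (4.6).

**Case 2: $\sigma\le l\nu$.** Repeat Case 1 with $(A,\sigma,k)$ and $(B,\tau,l)$ interchanged.

**Case 3: $\tau>k\nu$ and $\sigma>l\nu$.** Then $3k+2l<2/\nu<11$, so $k=l=2$. Also $\tau>3/8$, so $\sigma+\tau=1-\tau/2<13/16$. Let $\ell_0$ be the dyadic length in $(\frac12X^{-9/128},X^{-9/128}]$.

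For (b), suppose that $g$ such curves are rich in $I$, and take $A=B=2g$. Then $r_i=4(g-i)^2$ and $m_i=4(2g-2i+1)$. With absolute implied constants,
$$\sum_i\binom{m_i}2=\frac{32}3g^3+O(g^2),\qquad\Phi\le\Big(4(\sigma+\tau)-\frac{16}3\sqrt{2\mu}\Big)g^3+O(g^2).$$
So (4.4) gives
$$\nu+3\varepsilon=\lambda+\mu\le\frac{39}{128}+\mu-\sqrt{\mu/2}+O(1/g)+o(1).$$
The function $39/128+\mu-\sqrt{\mu/2}$ is convex, and equals $\nu$ at $\mu=9/128$ and at $\mu=25/128$. Our $\mu$ lies between these values. We get a contradiction when $g$ is a sufficiently large constant depending on $\varepsilon$.

For (a), we show that a curve $F$ of bidegree $(2,2)$ contains $O(X^{0.116+\varepsilon})$ points of $\mathcal S$. This suffices, since $T\ell_0\gg X^{15/128+4\varepsilon}$ and $15/128>0.117$.

Rescale $F$ so that its largest coefficient has absolute value $1$, and put $f(w)=F(\kappa w^3,w^2)$. The nine exponents $3i+2j$ with $0\le i,j\le2$ are distinct, so the largest coefficient of $f$ has size $\asymp1$. By (4.1), the solutions on $F$ satisfy $|f(w)|\le C/X$ for an absolute constant $C$. This inequality defines $O(1)$ subintervals of $[\frac12,\frac32]$.

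Suppose one of them has length $\ell>0$. Evaluate the nine monomials $w^{3i+2j}$ at nine equally spaced points spanning it. The resulting determinant is a Vandermonde determinant times a Schur polynomial. The latter is nonzero and has nonnegative integer coefficients, so the determinant has size $\gg\ell^{36}$. Its $8\times8$ minors are $O(\ell^{28})$. Solving for the coefficients of $f$ by Cramer's rule gives $1\ll X^{-1}\ell^{-8}$.

The solutions on $F$ therefore lie above $O(1)$ intervals of length $X^{-1/8}$. On each of them we use Lemma 4.4(ii), with $g=1$ and with the better of $(A,B)=(2,3)$ and $(3,2)$. Here $r_1=0$, $m_1=6$ and $\Sigma_6(1/8)=15/8$. Moreover,
$$\min(\sigma+2\tau,\,2\sigma+\tau)\le\tfrac45(\sigma+2\tau)+\tfrac15(2\sigma+\tau)=\tfrac65.$$
Thus $\Phi\le18/5-15/8=15\cdot0.115$, and (4.4) fails for $\lambda=0.116$. Each interval therefore carries fewer than $X^{0.116+\varepsilon}$ solutions on $F$. ∎

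### 4.5. Proof of Proposition 4.2

We follow each curve through successive scales. A related comparison of auxiliary curves across scales appears in Salberger's global determinant method [Sa].

Assign to each solution a curve through it, chosen from the $O(1)$ curves covering its leaf. The solutions whose curve is not rich in their leaf number
$$\ll\sum_{I\text{ leaf}}T|I|=T.$$

Take any other solution, with curve $F$, and ascend through the dyadic intervals containing its value of $w$. By Lemma 4.6(a), we reach an interval $I$ with $|I|<\ell_0$ such that $F$ is rich in $I$ but not in the parent of $I$.

Such a pair $(I,F)$ accounts for fewer than $2T|I|$ solutions. There are $O(1)$ bidegrees, so by Lemma 4.6(b) each $I$ occurs in $O(1)$ such pairs. Each of the $O(\log X)$ dyadic levels therefore contributes $O(T)$ solutions. Hence
$$|\mathcal S|\ll T\log X\ll X^{\nu+5\varepsilon}.$$
This proves the proposition. ∎

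### 4.6. Very bad intervals

It remains to prove the last assertion of Theorem 3. By [T, Lemmas 3.1 and 3.2], a very bad interval with $H\ge2$ satisfies $H<N$ and $H\le\exp((\log N)^{2/3+o(1)})$. It also contains elements $bn<am$ with $m,n$ powerful and $a,b\ll H^{O(1)}$.

So every element of $\mathcal{VB}\setminus\mathcal{VB}^1$ up to $x$ lies within $x^{o(1)}$ of a number $am\le2x$, where $am-bn=h$ and $a,b,h\le x^{o(1)}$. Summing the first assertion of Theorem 3 over $a,b,h$ gives
$$(\mathcal{VB}\setminus\mathcal{VB}^1)(x)\le x^{3/16+o(1)}.$$
This completes the proof of Theorem 3. ∎
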